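\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\begin{document}
\title[Primitive ideals of ${\rm U}(\gl_t)$]{Primitive ideals of ${\rm U}(\gl_t)$\\ and\\ the Robinson-Schensted algorithm in complex rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the prime and the primitive ideals of the enveloping algebra ${\rm U}(\gl_t)$ in Deligne's category $\Rep(GL_t)$, for every $t\notin\Z$. The primitive ideals which are not generated by central elements are annihilators of simple highest weight modules. They correspond bijectively to tableaux with possibly infinite rows, and a Robinson-Schensted algorithm computes the tableau from the highest weight.

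{\bf AMS Classification 2020:} 17B35, 16D60, 18M05, 05E10.
\end{abstract}
\maketitle

\section{Background results}

Two theorems describe the primitive ideals of ${\rm U}(\gl(n))$. By M.~Duflo \cite{Du}, each of them is the annihilator of a simple highest weight module. By A.~Joseph \cite{Jo}, two highest weights give the same ideal exactly when the Robinson-Schensted algorithm turns their $\rho$-shifts into the same collection of tableaux.

One way to leave finite rank is to take a direct limit. I.~Penkov and A.~Petukhov classified the primitive ideals of ${\rm U}(\mathfrak{sl}(\infty))$ in \cite{PP1}. In \cite{PP2} they computed the annihilators of all simple highest weight modules. Their idea is to run the Robinson-Schensted algorithm on growing finite pieces of an infinite weight. The outputs converge to a tableau with an infinite row, and the ideal can be read off this limit.

Another way is interpolation. P.~Deligne's category $\Rep(GL_t)$ is the universal symmetric tensor category on an object $V$ of dimension $t$, and is semisimple for $t\notin\Z$ \cite{De}. P.~Etingof \cite{E} began the study of the Lie algebra $\gl_t=V\otimes V^*$, of its Harish-Chandra modules and of its parabolic categories $\mathcal O$. The centre of $U={\rm U}(\gl_t)$ is a polynomial ring in infinitely many variables. The central reductions $U_\chi=U/U\ker\chi$ contain simple objects with infinite multiplicity, so the finiteness on which the classical theory rests is lost. Even the question for which $\chi$ the algebra $U_\chi$ has a nonzero proper ideal was left open, see \cite[Problem 3.23]{E}.

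A.~Utiralova \cite{U1} determined the pairs of central characters which admit a nonzero Harish-Chandra bimodule. The closest earlier result on ideals is her partial answer to Etingof's problem \cite{U2}:

{\it For transcendental $t$, suitable sequences of endomorphism algebras of simple finite-dimensional $\gl(n)$-modules interpolate to proper quotients of algebras $U_\chi$, and these quotients have finite multiplicities.}

More recently H.~Wan \cite{W} studied the parabolic categories $\mathcal O$ of $\gl_t$ and their simple characters by means of categorical actions. We know of no analogue of the theorem of Duflo or of Joseph for $U$ in the literature.

\section{The goal of this paper}

We prove both analogues, for all $t\notin\Z$. The answer is the following.

{\it The primitive ideals of $U$ are the ideals $U\ker\chi$ and the ideals $I(T)$, where $T$ runs over the extended tableaux of rank $t$. The annihilator of a simple highest weight module $L(w)$ is $I(RS(w))$, and every $I(T)$ arises in this way.}

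An extended tableau consists, for each coset of $\Z$, of four tableaux whose rows are respectively right-infinite, finite, cofinite and left-infinite. Theorem~\ref{Tmain} also lists all prime ideals; for this one allows transcendental entries. It follows that $U_\chi$ is either simple or has uncountably many primitive ideals, and Corollary~\ref{Cet} says which case occurs. We do not determine the inclusions between the ideals, and we do not treat integer $t$ or the categories $\Rep(O_t)$.

As in \cite{PP2}, the algorithm $RS$ is a limit of finite Robinson-Schensted algorithms. The difference is that we truncate the values of the entries of a weight rather than their positions. Translation functors attach to a prime ideal of finite multiplicities one finite tableau for every finite interval of values. We show that these tableaux determine the ideal and that they have a limit.

The main tools are the theorems of Chuang and Rouquier \cite{CR} and of Brundan, Savage and Webster \cite{BSW} on categorical actions. Several further ideas are borrowed. Crystal operators were applied to primitive ideals of ${\rm U}(\gl(m|n))$ by Coulembier and Musson \cite{CM}. The abelian category in Lemma~\ref{Lmodel} is built as in \cite{MM}. The factorization of an extended tableau resembles Kwon's factorization of extremal weight crystals \cite{Kw}. Proposition~\ref{Pcrys} is a version of the known signature rule for highest weight categories \cite{Lo}. Section~\ref{Smain} adapts Martindale's extended centroid \cite{Ma}.

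\section{Preliminaries}

The ground field $\F$ is uncountable, algebraically closed and of characteristic $0$, and $t\in\F\setminus\Z$. A {\it coset} is a coset of $\Z$ in $\F$, with its natural order. Intervals such as $[p,q]=\{p,p+1,\dots,q\}$ or $(-\infty,q]$ are taken inside a coset.

\subsection{Robinson-Schensted algorithm for finite words}
Let $\Theta=[p,q]$ be a finite interval and put $J(\Theta)=[p,q-1]$. We consider words in the alphabet $\Theta$. A subset of $\Theta$, read in increasing order, is a {\it row}; the row $\Theta$ is {\it full}. {\it Knuth equivalence} is generated by the interchanges
$$acb\leftrightarrow cab\quad(a<b\le c),\qquad bac\leftrightarrow bca\quad(a\le b<c).$$
These are the admissible interchanges of \cite{PP2} for the opposite order. A {\it tableau} is a product $X_1\cdots X_r$ of nonempty rows such that
\begin{equation}\label{Etab}
|X_i\cap(-\infty,b]|\le|X_{i+1}\cap(-\infty,b]|\quad\text{for all }i,b.
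\end{equation}
The {\it mirror image} of a word is obtained by reversing both the word and the order of the alphabet. An {\it antitableau} is the mirror image of a tableau. The following facts can be found in \cite{F,LLT}, where words are read in the opposite direction.

(K1) Knuth equivalence is compatible with products, mirror images and the restriction $w\mapsto w|_{\Theta'}$ to a subinterval. Each class contains one tableau and one antitableau. The full row commutes with all words. A tableau with an increasing subword of length $|\Theta|$ has a full row.

(K2) The tableau of a product $XY$ of two rows is found as follows. Go through $X$ in increasing order and match each $a$, if possible, with the largest unmatched $b\in Y$ such that $b\le a$. Then move the unmatched elements of $X$ to $Y$. We denote this operation by $\sigma$ and its mirror image by $\sigma^*$.

(K3) For $a\in J(\Theta)$, regard $a$ as an opening and $a+1$ as a closing bracket. Let $\varphi_a$ and $\varepsilon_a$ be the numbers of unmatched letters $a$ and $a+1$. Let $\tilde e_a$ lower the last unmatched $a+1$, and let $\tilde f_a$ raise the first unmatched $a$. This makes the words an $\mathfrak{sl}(\Theta)$-crystal. Say that two elements of crystals have the same {\it type} if an isomorphism of their connected components takes one to the other. Every element of the crystal of a finite-dimensional $\mathfrak{sl}(\Theta)$-module has the type of a word. Two words have the same type if and only if their tableaux agree after deleting full rows. We then write $w\sim w'$.

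\subsection{The algebra $U$ and its operators}
The algebra $U$ and its ideals are objects of $\Ind\Rep(GL_t)$, and $Z=\Hom(\mathbf 1,U)$ is the centre. Let $\mathcal D$ be a symmetric tensor category in the sense of \cite[Section 2.1]{E} with an object of dimension $t$. It receives a tensor functor from $\Rep(GL_t)$. By a {\it module} we mean a $U$-module in $\Ind\mathcal D$ for some such $\mathcal D$. This covers the Harish-Chandra modules and the highest weight modules of \cite{E}. The largest ideal acting by zero on $M$ is $\Ann M$.

An ideal is {\it primitive} if it is the annihilator of a simple module $L$. Such an ideal is prime. Moreover $\End L=\F$, since $\End L$ is a division algebra of at most countable dimension.

For $X,Y\in\Rep(GL_t)$, an element $f\in\Hom(X,Y\otimes U)$ is called an {\it operator}. It defines natural homomorphisms of modules $f_M:X\otimes M\to Y\otimes M$, and $f_M=0$ if and only if $f\in\Hom(X,Y\otimes\Ann M)$.

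Let $R=U/I$. Every homomorphism $X\otimes R\to Y\otimes R$ is given by an operator, because it is determined by its restriction to $X\otimes\mathbf 1$. Every subobject of $R$ is stable under the adjoint action. Hence left ideals are two-sided, and a proper ideal $I$ is prime if and only if
\begin{equation}\label{Eprime}
fg\ne0\ \text{ in }\Hom(X\otimes Y,R)\quad\text{for all nonzero }f\in\Hom(X,R),\ g\in\Hom(Y,R).
\end{equation}
Note that $(fg)_R=f_R\circ(1_X\otimes g_R)$.

Let $\Omega=\sum e_{ij}\otimes e_{ji}$ be the Casimir tensor. We write $x$ for the operator $-\Omega$ on $V\otimes M$ and for the operator $\Omega+t$ on $V^*\otimes M$. They correspond to each other under both adjunctions. Let $z_k\in Z$ be the partial trace of $x^k$ over $V$. The operators $x_1,\dots,x_n$ on $V^{\otimes n}\otimes M$, numbered starting from $M$, generate together with $S_n$ the degenerate affine Hecke algebra $H_n$. One has
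\begin{equation}\label{Epbw}
Z=\F[z_1,z_2,\dots],\qquad \Hom(V^{\otimes n},V^{\otimes n}\otimes U)=Z\otimes H_n.
\end{equation}
Indeed, the symbols of the standard basis of $Z\otimes H_n$ form the basis of $\Hom(V^{\otimes n},V^{\otimes n}\otimes S(\gl_t))$ given by invariant theory; compare \cite{BCNR}. An ideal $I$ is determined by the two-sided ideals $I_n=\Hom(V^{\otimes n},V^{\otimes n}\otimes I)$ of $Z\otimes H_n$.

Put $z(u)=1-\sum_{k\ge0}z_ku^{-k-1}$. We identify a central character $\chi$ with the series $\chi(u)=\chi(z(u))$. It is an arbitrary series of the form $1-tu^{-1}+\cdots$. For $\gl(n)$, the Perelomov-Popov formula gives the value of $z(u)$ at a highest weight $\lambda$ as
\begin{equation}\label{Epp}
\prod_i\frac{u-l_i}{u-l_i+1},\qquad l_i=i-\lambda_i.
\end{equation}
Put $\omega_a(u)=1-(u-a)^{-2}$. The bubble slide relations of \cite{BSW}, valid in every dimension, read
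\begin{equation}\label{Eslide}
z(u)_{V\otimes M}=\omega_x(u)^{-1}\,(1\otimes z(u)_M),\qquad z(u)_{V^*\otimes M}=\omega_x(u)\,(1\otimes z(u)_M).
\end{equation}

\subsection{Admissible modules and translation functors}
An ideal $I$ is {\it admissible} if each simple object has finite multiplicity in $U/I$. A module is admissible if its annihilator is. This property passes to subquotients, finite sums and tensor products with $V$ and $V^*$. On an admissible module both operators $x$ satisfy nonzero polynomials. Conversely, let $M$ have a central character and let $m(x)=0$ on $V\otimes M$, with $m\ne0$. Then $M$ is admissible by \eqref{Epbw}, since $H_n/(m(x_1))$ is finite dimensional.

For admissible $M$, let $E_aM\subset V\otimes M$ and $F_aM\subset V^*\otimes M$ be the generalized $a$-eigenspaces of $x$. The functors $E_a$ and $F_a$ are exact and biadjoint. They multiply generalized central characters by $\omega_a^{-1}$ and $\omega_a$ respectively. A composition of such functors is a {\it monomial}.

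\begin{proposition}[{\cite[Theorem A and Section 4]{BSW}}]\label{Pbsw}
Let $R\neq0$ be an admissible quotient of $U_\chi$. Then $\chi(u)$ is a rational function. Let $M$ be a direct summand of $GR$ for a monomial $G$, and let $n$ be the order of vanishing at $u=a$ of its generalized central character. Then $E_aF_bM\cong F_bE_aM$ for $b\ne a$, and
$$E_aF_aM\oplus M^{\oplus\max(-n,0)}\cong F_aE_aM\oplus M^{\oplus\max(n,0)}.$$
\end{proposition}
To apply \cite{BSW}, note that the modules $X\otimes R$ form a category with finite-dimensional Hom spaces on which the degenerate Heisenberg category of charge $0$ acts. Its locally finite-dimensional modules form a Schurian category with such an action. The dot of \cite{BSW} is our $-x$, which only relabels the functors.

\section{Robinson-Schensted algorithm in complex rank}

\subsection{Extended words}
From now on a {\it row} is a subset of a coset which is a finite union of intervals, bounded or not. There are four kinds of rows: right-infinite ($+$), finite ($f$), cofinite ($c$) and left-infinite ($-$). A whole coset is a {\it full} row.

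An {\it extended word} $w$ is a finite sequence of rows. Intersecting the rows with a finite interval $\Theta$ gives a word $w|_\Theta$. We write $w\equiv w'$ if $w|_\Theta\sim w'|_\Theta$ for all $\Theta$. This relation is compatible with products. Rows in different cosets commute, and empty or full rows can be deleted.

Let $c_w(a)$ be the number of rows containing $a$, and put
$$\chi_w(u)=\prod_{a\in\F}(u-a)^{c_w(a)-c_w(a+1)}.$$
This finite product depends only on the class of $w$. For a word with finitely many letters $l_i$ it equals \eqref{Epp}. We say that $w$ has {\it rank} $t$ if $\chi_w(u)=1-tu^{-1}+\cdots$.

\begin{definition}
An {\it extended tableau} $T$ consists of one extended word $T^+T^fT^cT^-$ in each coset, empty for all but finitely many cosets. The rows of each factor are of the indicated kind, and no row is empty or full. On all sufficiently large intervals, $T^+$, $T^f$ and $T^c$ restrict to tableaux, and $T^-$ restricts to an antitableau.
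\end{definition}
No condition relates the four factors to each other.

\subsection{The algorithm}
Let $X,Y$ be rows in one coset. Exclude the case in which $Y$ is unbounded below and $X$ is not. Then in (K2) the very small letters are absent, or are matched with themselves, or are all moved to $Y$. They do not affect the other letters. So the results of $\sigma$ on large intervals are the restrictions of one pair of rows $\sigma(XY)\equiv XY$. An infinite tail which belongs to $X$ but not to $Y$ passes to $Y$, and the other tails stay. The mirror statement holds for $\sigma^*$.

In each coset we perform three steps.

{\it Step 1.} Sort the rows into the order $+,f,c,-$. For this, apply to adjacent rows the operations
$$\sigma:\ (c,+)\mapsto(+,c),\quad(c,f)\mapsto(f,c),\quad(-,f)\mapsto(f,-),\quad(-,+)\mapsto(f,c),$$
$$\sigma^*:\ (f,+)\mapsto(+,f),\quad(-,c)\mapsto(c,-).$$
Each of them lowers the number of rows of kinds $\pm$, or preserves it and lowers the number of inversions. So the step terminates.

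{\it Step 2.} Apply $\sigma$ to adjacent rows of the same kind $+$, $f$ or $c$, and $\sigma^*$ to adjacent rows of kind $-$, until nothing changes. Only letters from a fixed finite interval move, and within one kind they move in one direction. So this step terminates too.

{\it Step 3.} Delete the empty and the full rows.

The result is an extended tableau $RS(w)\equiv w$.

\begin{proposition}\label{Pnf}
$RS(w)$ is the only extended tableau equivalent to $w$.
\end{proposition}
\begin{proof}
We begin with a remark on finite words. Let $y$ be a product of $r$ rows, each containing the $d\ge1$ smallest letters of $\Theta$. Let $v$ be a word of length at most $d$ without these letters. By (K2), the tableau of $y$ has $r$ rows, each containing these letters. By \eqref{Etab}, the tableau of $vy$ is the tableau of $v$ followed by that of $y$. Since $r$ is the multiplicity of the smallest letter, the Knuth class of $vy$ determines those of $v$ and $y$.

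Now let $T\equiv S$ be extended tableaux. We work in one coset, which we identify with $\Z$. The function $c_T-c_S$ is constant. Append full rows to $T^c$ or to $S^c$ so that it becomes zero. Then $T|_\Theta$ and $S|_\Theta$ are Knuth equivalent for all $\Theta$.

Apply the remark to $\Theta=[-p,q]$ with $p\gg q\gg0$, $v=T^+T^f|_\Theta$ and $y=T^cT^-|_\Theta$. It shows that $T^+T^f$ and $S^+S^f$ are Knuth equivalent on these intervals, hence on all intervals. The same holds for $T^cT^-$ and $S^cS^-$. The mirror image of the remark, with $q\gg p\gg0$, separates both products further. By (K1), the four factors of $T$ equal those of $S$. In particular no full rows were appended.
\end{proof}

\subsection{Limits of finite tableaux}
\begin{lemma}\label{Llim}
Let a word $b_\Theta$ be given for each finite interval $\Theta$, such that $b_\Theta|_{\Theta'}\sim b_{\Theta'}$ for $\Theta'\subset\Theta$. Then the numbers $\varepsilon_a(b_\Theta)$ and $\varphi_a(b_\Theta)$, $a\in J(\Theta)$, do not depend on $\Theta$. If $s=\sum_a(\varepsilon_a+\varphi_a)$ is finite, there is a unique extended tableau $T$ with $T|_\Theta\sim b_\Theta$ for all $\Theta$.
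\end{lemma}
\begin{proof}
The first claim follows by restricting to $\{a,a+1\}$. We may assume that $b_\Theta$ is a tableau without full rows. Join two of its letters $a$, $a+1$ if they are matched in (K3). This splits $b_\Theta$ into increasing subwords of consecutive letters, which we call threads. By (K1), no thread runs through all of $\Theta$. So each thread begins or ends at a letter counted in $s$, and there are at most $s$ threads. In a coset where all $\varepsilon_a,\varphi_a$ vanish, the same argument shows that $b_\Theta$ is empty.

The first letters of the rows decrease weakly, so they lie in different threads. Hence there are at most $s$ rows. A thread meets a row in an interval. Therefore $b_\Theta$ is a product of at most $s^2$ intervals.

Exhaust a coset by intervals $\Theta_1\subset\Theta_2\subset\cdots$. After passing to a subsequence, the number of intervals in $b_{\Theta_n}$ is constant, and each endpoint is constant or tends to $\pm\infty$. The limits of these intervals form an extended word $w$. For any $\Theta$ in the coset and $n\gg0$ we have $w|_\Theta=b_{\Theta_n}|_\Theta\sim b_\Theta$. Now apply Proposition~\ref{Pnf}.
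\end{proof}

An {\it alternating word} is an extended word $X_1Y_1\cdots X_kY_k$ in which, for each $j$, the row $X_j$ is right-infinite, $Y_j$ is left-infinite, and the two lie in different cosets.

\begin{lemma}\label{Lalt}
Every extended tableau $T$ of rank $t$ is equivalent to an alternating word.
\end{lemma}
\begin{proof}
Since $\chi_T(\infty)=1$, there are equally many rows of kinds $+$ and $-$. Thus $T\equiv X_1\cdots X_m\,v\,Y_1\cdots Y_m$, where the $X_i$ are of kind $+$, the $Y_i$ are of kind $-$, and $v$ has only finite and cofinite rows. Here $m\ge1$ because $t\notin\Z$. A cofinite row can be cut into a pair of kinds $(-,+)$. A finite row is a product of one-letter rows, and $\{a\}\equiv(-\infty,a]\,[a,\infty)$. So we may take $v$ to be a product of pairs of kinds $(-,+)$.

Choose $a_1,\dots,a_{m-1}$ in distinct unused cosets. For $i<m$, insert $(-\infty,a_i]$ after $X_i$ and $[a_i+1,\infty)$ after $Y_i$. These two rows multiply to a full row, so the class is unchanged, and the kinds now alternate. If an adjacent pair of kinds $(+,-)$ lies in one coset, insert $(-\infty,a]\,[a+1,\infty)$ between its rows, with $a$ in an unused coset.
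\end{proof}

\section{Two attributes of an admissible prime ideal}

The two attributes are a family of local annihilators and an extended tableau.

Let $J\subset\F$ be finite. Let $\mathfrak s_J$ be the semisimple Lie algebra whose Dynkin diagram has vertex set $J$ and edges joining $a$ to $a+1$. It is a product of algebras $\mathfrak s_{J(\Theta)}=\mathfrak{sl}(\Theta)$. A {\it $J$-monomial} is a monomial in the $E_a,F_a$ with $a\in J$. It is a direct summand of a functor $X\otimes-$. A {\it $J$-operator} is a component $G_1\to G_2$ of an operator, where $G_1,G_2$ are $J$-monomials. The {\it local annihilator} $\Ann_JM$ is the set of $J$-operators vanishing on $M$.

On a given admissible module, the projections onto monomials are polynomials in the operators $x$. So for admissible $M,M'$ we have
\begin{equation}\label{Eloc}
\Ann M\subset\Ann M'\iff \Ann_JM\subset\Ann_JM'\ \text{ for all }J.
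\end{equation}
The adjunctions take $J$-operators to $J$-operators. Hence $\Ann_JM$ is determined by its members of the form $G\to{\rm Id}$.

Let $\alpha:G_1\to G_2$ be a $J$-operator, and let $\theta:G\to G$ be a polynomial in the operators $x$ on a $J$-monomial. The horizontal product $\alpha*\theta:G_1G\to G_2G$ is a $J$-operator. By exactness,
\begin{equation}\label{Eim}
\alpha\in\Ann_J({\rm im}\,\theta_M)\iff\alpha*\theta\in\Ann_JM.
\end{equation}

\begin{definition}
A {\it $J$-category} is an abelian $\F$-linear category $\mathcal B$ of finite length, with finite-dimensional Hom spaces and finitely many simple objects, on which the $J$-monomials and $J$-operators act. All identities between sums and compositions of $J$-operators which hold on admissible modules must hold in $\mathcal B$, and $x-a$ must be locally nilpotent on $E_a$ and $F_a$. Finally, the classes of $E_a,F_a$ must make $\F\otimes K_0(\mathcal B)$ an $\mathfrak s_J$-module in which the classes of simple objects are weight vectors.
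\end{definition}

In particular $E_a,F_a$ are biadjoint on $\mathcal B$, formula \eqref{Eim} holds there, and $\mathcal B$ is an $\mathfrak{sl}_2$-categorification for each $a\in J$.

For a nonzero vector $b$ of a finite-dimensional $\mathfrak{sl}_2$-module put $\varepsilon(b)=\max\{n:e^nb\ne0\}$. A weight basis is {\it perfect} if there is an injective map $\tilde e$ from the basis vectors with $\varepsilon(b)>0$ to the basis, such that $eb\in\F^\times\tilde eb+\ker e^{\varepsilon(b)-1}$.

\begin{proposition}[{\cite[Proposition 5.20]{CR}, \cite[Theorem 5.37]{BK}; see also \cite[Proposition 6.2]{Sh}}]\label{Pcr}
Let $S$ be a simple object of a $J$-category, and let $n=\varepsilon_a(S)$ be maximal with $E_a^nS\neq0$. If $n>0$, the head and the socle of $E_aS$ are isomorphic to one simple object $\tilde e_aS$, and $\End(E_aS)=\F[x]/(x-a)^n$. The same holds for $F_a$, $\varphi_a$, $\tilde f_a$. The simple objects form a perfect basis for each $a$, and their crystal is isomorphic to the crystal of the $\mathfrak s_J$-module $\F\otimes K_0(\mathcal B)$.
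\end{proposition}

The map $E_aS\twoheadrightarrow\tilde e_aS\hookrightarrow E_aS$ is nonzero and is killed by $x-a$. So it is proportional to $(x-a)^{n-1}$, and
\begin{equation}\label{Esoc}
\tilde e_aS\cong{\rm im}\big((x-a)^{n-1}:E_aS\to E_aS\big).
\end{equation}

\begin{lemma}\label{Ltr}
Let $S,S'$ be simple objects of two $J$-categories, and let $\Ann_JS=\Ann_JS'$. Then the same crystal operators are defined on $S$ and $S'$, and they preserve the equality of local annihilators. Moreover, $S$ and $S'$ have the same type.
\end{lemma}
\begin{proof}
The number $\varepsilon_a(S)$ is the least $n$ such that $(x-a)^n:E_a\to E_a$ lies in $\Ann_JS$. By \eqref{Eim} and \eqref{Esoc}, $\Ann_JS$ also determines $\Ann_J\tilde e_aS$. The same holds for $\varphi_a$ and $\tilde f_a$. Hence one sequence of operators $\tilde e_a$ takes $S$ and $S'$ to highest weight elements with equal $\varphi_a$, that is, of equal weight.
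\end{proof}

Let $P$ be an admissible prime ideal and $R=U/P$. The domain $Z/(P\cap Z)$ is finite dimensional, so $R$ has a central character $\chi$. A {\it $J$-model} of $P$ is a simple object $L$ of a $J$-category with $\Ann_JL=\Ann_JR$.

\begin{lemma}\label{Lmodel}
For every $J$, the ideal $P$ has a $J$-model of weight $({\rm ord}_a\chi)_{a\in J}$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the category of direct summands of finite sums of modules $GR$, where $G$ is a $J$-monomial. Its Hom spaces are finite dimensional. We claim that it has finitely many indecomposable objects.

By Proposition~\ref{Pbsw}, each of them is a summand of some $F_{b_1}\cdots F_{b_s}E_{a_1}\cdots E_{a_r}R$ with indices in $J$. For admissible $M$, the algebra $H_r$ acts on $V^{\otimes r}\otimes M$ through $H_r/(m(x_1))$, where $m$ does not depend on $r$. The joint eigenvalues of $x_1,\dots,x_r$ in this quotient are the shifted contents of multipartitions of $r$ with $\deg m$ components \cite[Section 6]{AMR}. In characteristic $0$, only finitely many multipartitions have all their contents in $J$. So only finitely many $J$-monomials in the $E_a$ are nonzero on $M$. The same holds for the $F_a$, and the claim follows.

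Thus $\mathcal P$ is the category of projective objects in the category $\mathcal B$ of finite-dimensional modules over a finite-dimensional algebra. The $J$-monomials extend to right exact functors on $\mathcal B$, and the $J$-operators extend uniquely. By Proposition~\ref{Pbsw} and \eqref{Eslide}, the split Grothendieck group of $\mathcal P$ gives an $\mathfrak s_J$-module in which the indecomposables are weight vectors; the Serre relations are automatic in finite dimension. The space $\F\otimes K_0(\mathcal B)$ is its dual, with $E_a$ transposed to $F_a$, and the simple objects form the dual basis. So $\mathcal B$ is a $J$-category.

Let $L$ be a simple subobject of $R$ in $\mathcal B$. It has the weight of $R$, and $\Ann_JR\subset\Ann_JL$ by exactness. Moreover, $L$ is the image of a nonzero map $g:G'R\to R$. If $\alpha:G\to{\rm Id}$ vanishes on $L$, then $\alpha_R\circ G(g)=0$. Extend $\alpha_R$ and $g$ by zero to maps $X\otimes R\to R$ and $Y\otimes R\to R$. The corresponding elements of $\Hom(X,R)$ and $\Hom(Y,R)$ have product zero. By \eqref{Eprime}, $\alpha_R=0$.
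\end{proof}

Let $b_\Theta$ be a word of the same type as a $J(\Theta)$-model of $P$. By Lemma~\ref{Ltr}, it is well defined up to $\sim$. A $J$-model is also a $J'$-model for $J'\subset J$, so $b_\Theta|_{\Theta'}\sim b_{\Theta'}$. The numbers $\varepsilon_a,\varphi_a$ vanish unless $a$ is an eigenvalue of $x$ on $V\otimes R$ or $V^*\otimes R$. Hence Lemma~\ref{Llim} yields an extended tableau, which we denote by $T(P)$. Since
$${\rm ord}_a\chi=\varphi_a-\varepsilon_a=c_{T(P)}(a)-c_{T(P)}(a+1),$$
we have $\chi=\chi_{T(P)}$. In particular $T(P)$ has rank $t$.

\begin{proposition}\label{Pinj}
If $T(P_1)=T(P_2)$, then $P_1=P_2$.
\end{proposition}
\begin{proof}
The algebras $R_i=U/P_i$ have the same central character. Fix $J$ and $J$-models $L_1,L_2$. They have the same type for each simple factor of $\mathfrak s_J$, hence for $\mathfrak s_J$. Choose $a_1,\dots,a_r\in J$ such that the objects $S_i=\tilde e_{a_r}\cdots\tilde e_{a_1}L_i$ are highest weight elements. By \eqref{Esoc}, $S_i$ is the image of $\theta_{L_i}$, where
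$$\theta=\prod_j(x_j-a_j)^{n_j-1}:G\to G,\qquad G=E_{a_r}\cdots E_{a_1},$$
and the $n_j$ do not depend on $i$.

Let $M_i\subset GR_i$ be the image of $\theta_{R_i}$. By \eqref{Eim}, $\Ann_JM_i=\Ann_JS_i$. Therefore $M_i\ne0$, $E_aM_i=0$ for $a\in J$, and $Z$ acts on $M_i$ by scalars. By \eqref{Eslide}, these scalars do not depend on $i$. So $R'=U/\Ann(M_1\oplus M_2)$ is admissible, $\End_UR'=\F$, and $E_aR'=0$ for $a\in J$.

Let $\alpha:G'\to{\rm Id}$ be a $J$-operator with $\alpha_{R'}\ne0$. By Proposition~\ref{Pbsw}, $G'R'$ is a summand of a sum of modules $F_{b_1}\cdots F_{b_s}R'$. For $s>0$ their generalized central characters differ from that of $R'$. Hence $\alpha_{R'}$ has a right inverse, which is given by a $J$-operator $\beta$. The relation $\alpha\beta=1$ then holds on $M_i$ as well, so $\alpha_{M_i}\neq0$. This proves $\Ann_JM_1=\Ann_JR'=\Ann_JM_2$.

Thus $\Ann_JS_1=\Ann_JS_2$. Applying $\tilde f_{a_1}\cdots\tilde f_{a_r}$ and Lemma~\ref{Ltr}, we get $\Ann_JL_1=\Ann_JL_2$. As $J$ is arbitrary, \eqref{Eloc} gives $P_1=P_2$.
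\end{proof}

\section{The main result for highest weight modules}

Let $w=X_1Y_1\cdots X_kY_k$ be an alternating word of rank $t$. There are unique $p_j,q_j\in\F$ and partitions $\mu^j,\nu^j$ with
$$X_j=\{p_j+i-\mu^j_i:i\ge1\},\qquad Y_j=\{q_j+1-i+\nu^j_i:i\ge1\}.$$
The numbers $t_j=q_j-p_j$ are not integers, and their sum is $t$. Put $\lambda_j=t_1+\dots+t_{j-1}-p_j$.

In $\mathcal D=\Rep(GL_{t_1})\boxtimes\dots\boxtimes\Rep(GL_{t_k})$ take $V=V_1\oplus\dots\oplus V_k$. Then $\gl_t=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$, where $\mathfrak l=\bigoplus\gl(V_j)$ and $\mathfrak n_+=\bigoplus_{i<j}V_i\otimes V_j^*$. Let $\mathfrak l$ act on objects of $\Ind\mathcal D$ by the natural action plus the character $\sum\lambda_j{\rm tr}_{V_j}$. The bipartitions $(\mu^j,\nu^j)$ define a simple object of $\mathcal D$. Inducing it from $\mathfrak l\oplus\mathfrak n_+$ gives the parabolic Verma module $\Delta(w)$, which has a unique simple quotient $L(w)$; see \cite[Section 4]{E} and \cite{W}. Every highest weight for a Levi subalgebra with non-integer block sizes comes from a unique $w$. The letters of $w$ are the numbers $l_i$ of \eqref{Epp}.

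From now on the $p_j,q_j$ are fixed, and $v,v'$ denote alternating words with these parameters. We use two facts, in which $\sum t_j$ may also be an integer.

(O1) On an $\mathfrak l$-submodule killed by $\mathfrak n_+$, the series $z(u)$ acts as $\prod_jz^{(j)}(u-t_1-\dots-t_{j-1})$, where $z^{(j)}$ is the series of $\gl(V_j)$. On $\Delta(v)$ it acts by $\chi_v(u)$. Indeed, these identities are rational in the $t_j$, and for large integers $t_j$ they follow from \eqref{Epp}.

(O2) The module $V\otimes\Delta(v)$ has a finite filtration by modules $\Delta(v')$, one for each way of replacing a letter $a+1$ by $a$ in a row not containing $a$. This follows from the tensor identity and Pieri's rule. By \eqref{Eslide} and (O1), $x$ preserves the filtration and acts on this factor by $a$. The same holds for $V^*\otimes\Delta(v)$, with $a$ replaced by $a+1$ in a row.

In particular $\Delta(v)$ and $L(v)$ are admissible. To find the crystal of the modules $L(v)$ we need a lemma from linear algebra.

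\begin{lemma}\label{Lperf}
Let $(b_v)$ and $(b'_v)$ be perfect bases of a finite-dimensional $\mathfrak{sl}_2$-module, indexed by one totally ordered set. Assume that $b'_v\in b_v+{\rm span}\{b_{v'}:v'>v\}$. Then the two bases define the same map $\tilde e$ on the index set.
\end{lemma}
\begin{proof}
The space $\ker e^n$ is spanned by a part of each basis. Both parts are indexed by the leading terms of the vectors in $\ker e^n$. So $\varepsilon(b_v)=\varepsilon(b'_v)$. Let $N_{m,n}$ be the space of weight $m$ in $\ker e^{n+1}/\ker e^n$. It has two induced bases with the same indices and a unitriangular transition matrix.

If $n>0$ and $N_{m,n}\ne0$, then $e:N_{m,n}\to N_{m+2,n-1}$ is an isomorphism. Up to scalars, it takes $b_v$ to $b_{\tilde ev}$ and $b'_v$ to $b'_{\tilde e'v}$. So $b_{\tilde ev}$ occurs in $b'_{\tilde e'v}$, and $\tilde ev\ge\tilde e'v$. Since $\tilde e$ and $\tilde e'$ are bijections onto the same finite set, they are equal.
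\end{proof}

\begin{proposition}\label{Pcrys}
We have $T(\Ann L(w))=RS(w)$.
\end{proposition}
\begin{proof}
Fix $\Theta$ and put $J=J(\Theta)$. We construct a $J$-model of $\Ann L(w)$ which has the type of $w|_\Theta$.

Define the height of a simple object of $\mathcal D$, and of its word, as $\sum_jj(|\mu^j|-|\nu^j|)$. The action of $\mathfrak n_-$ raises heights. Let $\mathcal O$ be the category of admissible modules in $\Ind\mathcal D$, with the above action of $\mathfrak l$, whose part of height at most $h$ has finite length for every $h$. For any $h$, a module $M\in\mathcal O$ has a finite filtration in which each factor is some $L(v)$ or has only heights greater than $h$. So the multiplicities $[M:L(v)]$ are finite and additive. Since $E_a$ and $F_a$ shift heights by a bounded amount, every constituent of $E_aM$ or $F_aM$ comes from a constituent of $M$.

Let $v_{\le j}$ consist of the first $2j$ rows of $v$. The functions $\omega_a$ are multiplicatively independent, so we can define integers $d_{j,a}(v)$ by
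$$\chi_{v_{\le j}}=\chi_{w_{\le j}}\prod_a\omega_a^{\,d_{j,a}(v)}.$$
Thus $d_{j,a}(v)$ is the net number of moves $a\mapsto a+1$ in these rows on the way from $w$ to $v$. We claim that
\begin{equation}\label{Elink}
[\Delta(v):L(v')]\ne0\ \Longrightarrow\ d_{j,a}(v')\ge d_{j,a}(v)\ \text{ for all }j,a.
\end{equation}
Put $V'=V_1\oplus\dots\oplus V_j$. By induction in stages, $\Delta(v)$ is, over $\gl(V')$, a quotient of a sum of modules $(V'^*)^{\otimes d}\otimes\Delta(v_{\le j})\otimes N$ with trivial action on $N$. By (O2), each of its generalized central characters over $\gl(V')$ is $\chi_{v_{\le j}}$ times a product of functions $\omega_a$. By (O1), the character $\chi_{v'_{\le j}}$ occurs in $L(v')$. This proves \eqref{Elink}.

Let $\Phi$ be the set of $v$ with $d_{j,a}(v)=0$ for all $j$ and all $a\notin J$. It is the finite set of words obtained from $w$ by moving letters inside $\Theta$. Let $\mathcal O'\subset\mathcal O$ consist of the modules whose constituents $L(v)$ satisfy $d_{j,a}(v)\ge0$ for all $j$ and all $a\notin J$. Let $\mathcal O''\subset\mathcal O'$ consist of those with no constituent in $\Phi$. By (O2) and \eqref{Elink}, both Serre subcategories are stable under $E_a,F_a$ for $a\in J$.

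The quotient $\mathcal B=\mathcal O'/\mathcal O''$ has finite length, and its simple objects are the $L(v)$, $v\in\Phi$. Their endomorphism algebras remain $\F$. The classes $[\Delta(v)]$, $v\in\Phi$, form a second basis of $K_0(\mathcal B)$, and the transition matrix is unitriangular with respect to height. By (O2), this is the monomial basis of a tensor product of exterior powers of the natural $\mathfrak{sl}(\Theta)$-module. The weight of $[\Delta(v)]$ is determined by its central character, so the $[L(v)]$ are weight vectors. Thus $\mathcal B$ is a $J$-category. A nonzero map $GL(w)\to L(w)$ is surjective and so stays nonzero in $\mathcal B$. Hence $L(w)\in\mathcal B$ is a $J$-model of $\Ann L(w)$.

Fix $a\in J$. Over the corresponding $\mathfrak{sl}_2$, the space $\F\otimes K_0(\mathcal B)$ is a sum of tensor powers of the module with basis $\xi_a,\xi_{a+1}$. There is one factor for each row containing exactly one of $a,a+1$. Define $b_v$ by replacing in $[\Delta(v)]$ each pair of factors matched in (K3) with the invariant $\xi_a\otimes\xi_{a+1}-\xi_{a+1}\otimes\xi_a$, as in \cite{FK}. The new terms have greater height.

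Let $n=\varepsilon_a(v|_\Theta)$. The vector $eb_v$ is a sum of $n$ terms, one for each unmatched $a+1$. If $n>0$, one term is $b_{\tilde e_av}$. The difference of two terms has one more invariant pair and $n-2$ free factors $\xi_{a+1}$, so it lies in $\ker e^{n-1}$. Hence $(b_v)$ is a perfect basis whose map $\tilde e$ is given by (K3). By Lemma~\ref{Lperf}, $\tilde e_aL(v)=L(\tilde e_av)$. So $L(w)$ has the type of $w|_\Theta$.
\end{proof}

\begin{theorem}\label{Tadm}
The map $P\mapsto T(P)$ is a bijection from the admissible prime ideals of $U$ to the extended tableaux of rank $t$. Denote its inverse by $T\mapsto I(T)$. Then $I(T)$ has central character $\chi_T$, and
$$\Ann L(w)=I(RS(w))$$
for every alternating word $w$ of rank $t$. Every $I(T)$ is of this form.
\end{theorem}
\begin{proof}
The map is injective by Proposition~\ref{Pinj}. By Lemma~\ref{Lalt} and Proposition~\ref{Pnf}, every $T$ of rank $t$ equals $RS(w)$ for an alternating word $w$. Now apply Proposition~\ref{Pcrys}.
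\end{proof}

\section{The main result}\label{Smain}

Fix an algebraically closed extension $\K$ of $\F$ of countably infinite transcendence degree. Theorem~\ref{Tadm} over $\K$ gives ideals $I_\K(T)$ of $U_\K=\K\otimes U$. The group $\Gamma={\rm Aut}(\K/\F)$ acts on $U_\K$ and on the extended tableaux with letters in $\K$, and $\gamma I_\K(T)=I_\K(\gamma T)$.

\begin{theorem}\label{Tmain}
Each of the following lists is complete and has no repetitions.

a) The prime ideals of $U$ are the ideals $U\p$, where $\p$ is a prime ideal of $Z$, and the ideals $U\cap I_\K(T)$, where $T$ runs over the $\Gamma$-orbits of extended tableaux of rank $t$ over $\K$.

b) The primitive ideals of $U$ are the ideals $U\ker\chi$, where $\chi$ is a central character, and the ideals $I(T)$, where $T$ is an extended tableau of rank $t$ over $\F$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{Ldich}
The ideals $U\p$ are prime. Every other prime ideal $P$ equals $U\cap Q$ for an admissible prime ideal $Q$ of $U_\K$.
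\end{lemma}
\begin{proof}
Put $A_n=(Z/\p)[x_1,\dots,x_n]$. After inverting the nonzero symmetric polynomials, $(Z/\p)\otimes H_n$ becomes isomorphic, by means of the intertwiners, to the simple ring ${\rm Frac}(A_n)\rtimes S_n$. So each of its nonzero ideals contains a nonzero element of $A_n$. If $I,I'\supsetneq U\p$, then for large $n$ the images of $I_n$ and $I'_n$ contain such elements. Their product is nonzero, so $II'\not\subset U\p$. Thus $U\p$ is prime.

Now let $\p=P\cap Z$, $P\ne U\p$ and $R=U/P$. The ring $A_n$ acts on $V^{\otimes n}\otimes R$ faithfully for $n=0$, but not for large $n$. Choose $n$ such that the action of $A_n$ is faithful and that of $A_{n+1}$ is not. Embed $A_n$ in $\K$ over $\F$, and consider the $U_\K$-modules
$$M=\K\otimes_{A_n}(V^{\otimes n}\otimes R),\qquad N=(V^*)^{\otimes n}\otimes M.$$
By \eqref{Eslide}, the centre acts on $M$ by scalars. A nonzero element of $A_{n+1}=A_n[x_{n+1}]$ acting by zero gives a nonzero polynomial satisfied by $x$ on $V\otimes M$. So $M$ and $N$ are admissible.

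The homomorphism $R\to N$ given by adjunction is injective. Indeed, suppose that it kills $f\in\Hom(X,R)$. Then $1\otimes f\in\Hom(V^{\otimes n}\otimes X,V^{\otimes n}\otimes R)$ is killed by a nonzero $h\in A_n$. Thus $hf=0$ in $R$, while $h\ne0$ in $R$ by faithfulness. By \eqref{Eprime}, $f=0$.

The kernel of the induced map $U_\K\to N$ is therefore an admissible ideal whose intersection with $U$ is $P$. By Zorn's lemma it lies in an ideal $Q$ which is maximal with $U\cap Q=P$. Then $Q$ is admissible, and it is prime because $P$ is.
\end{proof}

For $f_1,\dots,f_d\in\Hom(X,R)$ put
$$[f_1,\dots,f_d]=\sum_{\pi\in S_d}{\rm sgn}(\pi)f_{\pi(1)}\cdots f_{\pi(d)}\in\Hom(X^{\otimes d},R).$$

\begin{lemma}\label{Lcap}
Let $R=U/\Ann L$ for a simple module $L$. Then $[f_1,\dots,f_d]=0$ if and only if $f_1,\dots,f_d$ are linearly dependent.
\end{lemma}
\begin{proof}
It suffices to show that the multiplication $\Hom(X,R)\otimes\Hom(Y,R)\to\Hom(X\otimes Y,R)$ is injective. Let $\sum_{i=1}^m h_ig_i=0$ with linearly independent $g_i$. Since $L$ is simple and $\End L=\F$, the map $(g_i)_i:Y\otimes L\to L^{\oplus m}$ is surjective. So every $h_i$ vanishes on $L$.
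\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
a) The ideals $U\cap I_\K(T)$ are prime by \eqref{Eprime}, and the list is complete by Lemma~\ref{Ldich}. By \eqref{Epbw}, $U\p\cap Z=\p$.

View the powers of $x$ as elements of $\Hom(V^*\otimes V,U)$. They are linearly dependent modulo $I_\K(T)$, so
\begin{equation}\label{Evan}
[1,x,\dots,x^d]=0\ \text{ modulo }U\cap I_\K(T)\quad\text{for large }d.
\end{equation}
In $Z\otimes H_{d+1}$, the term of highest degree of this bracket is, up to sign, the Vandermonde determinant in $x_1,\dots,x_{d+1}$. So the bracket is nonzero modulo $U\p$, and the two families are disjoint.

Conjugate tableaux clearly give the same ideal of $U$. Conversely, let $Q=I_\K(T)$ and $Q'=I_\K(T')$ have the same intersection $P$ with $U$. Then $R=U/P$ embeds in $B=U_\K/Q$ and in $B'=U_\K/Q'$. By Theorem~\ref{Tadm}, Lemma~\ref{Lcap} applies to $B$ and $B'$. Brackets can be computed in $R$. So elements of $\Hom(X,R)$ are linearly dependent over $\K$ in $B$ if and only if they are so in $B'$.

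Consider pairs $f,g\in\Hom(X,R)$, for all $X$, with $g\ne0$ and $[f,g]=0$. Such a pair has a ratio $f/g\in\K$ in $B$, and another ratio in $B'$. In both algebras,
$$\frac fg+\frac{f'}{g'}=\frac{fg'+gf'}{gg'},\qquad\frac fg\cdot\frac{f'}{g'}=\frac{ff'}{gg'},\qquad\frac fg=\frac{f'}{g'}\iff fg'=gf'.$$
So the ratios form subfields $K,K'\subset\K$, and matching them gives an isomorphism $\gamma:K\to K'$ over $\F$.

The ideal $Q$ is the annihilator of some $L(w)$. Hence it is defined over the algebraic closure of $\F(p_1,q_1,\dots,p_k,q_k)$, and $K$ lies in this field. Thus $K$ has finite transcendence degree, and $\gamma$ extends to an element of $\Gamma$.

Choose $f_1,\dots,f_d\in\Hom(X,U)$ which give a basis of $\Hom(X,B)$, and hence of $\Hom(X,B')$. The space $\Hom(X,Q)$ is spanned by the elements
$$f-\sum_i\frac{[f_1,\dots,f_{i-1},f,f_{i+1},\dots,f_d]}{[f_1,\dots,f_d]}\,f_i,\qquad f\in\Hom(X,U),$$
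with ratios taken in $B$. The same holds for $Q'$ and $B'$. So $\gamma Q=Q'$, and $\gamma T=T'$.

b) A primitive ideal $P$ has a central character $\chi$. If $P\ne U\ker\chi$, then \eqref{Evan} holds modulo $P$ by a). By Lemma~\ref{Lcap}, $x$ satisfies a nonzero polynomial over $\F$ modulo $P$. So $P$ is admissible, and $P=I(T)$. The ideals $I(T)$ are primitive and distinct by Theorem~\ref{Tadm}. They differ from the ideals $U\ker\chi$, which are not admissible.

It remains to show that $U\ker\chi$ is primitive. Write $t=t_1+t_2$ with $t_1,t_2\notin\Z$. Choose a central character $\chi_1$ of $\gl_{t_1}$ which is not a rational function, and define $\chi_2$ by $\chi(u)=\chi_1(u)\chi_2(u-t_1)$. Induce $U_{\chi_1}\boxtimes U_{\chi_2}$ from $\mathfrak l\oplus\mathfrak n_+$, with $\mathfrak n_+$ acting by zero. The induced module is generated by the unit object, so it has a simple quotient $L$. By (O1), $L$ has central character $\chi$.

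Let $N\ne0$ be the image of $U_{\chi_1}\boxtimes U_{\chi_2}$ in $L$. Since $\mathfrak n_+N=0$, the operator $x$ restricts on $V_1\otimes N$ to the operator $x$ of $\gl_{t_1}$. If $L$ were admissible, then $N$ would be admissible over $\gl_{t_1}$, and $\chi_1$ would be rational by Proposition~\ref{Pbsw}. So $\Ann L$ is primitive and not admissible. Therefore $\Ann L=U\ker\chi$.
\end{proof}

\begin{corollary}\label{Cet}
If $\chi(u)$ is not a rational function, then $U_\chi$ is simple. Otherwise $U_\chi$ has uncountably many primitive ideals, and it has infinite length as a bimodule.
\end{corollary}
\begin{proof}
Maximal ideals are primitive, and every $\chi_T$ is rational. This gives the first claim. If $\chi(u)=\prod_j(u-q_j)/(u-p_j)$, then $\chi=\chi_w$ for $w=\prod_j[p_j+1,\infty)\,(-\infty,q_j]$. Multiplying $w$ by $[a+1,\infty)\,(-\infty,a]$, with $a$ in an unused coset, does not change $\chi_w$. Different $a$ give different extended tableaux. Finally, in an algebra of finite length each prime ideal is the annihilator of a composition factor, so there are only finitely many.
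\end{proof}

\section{Examples}

\subsection{}
Let $k=1$ and $p_1=0$. Then $L(w)$ is the simple object of $\Rep(GL_t)$ with bipartition $(\mu,\nu)$, with its natural action. Its tableau consists of the row $\{i-\mu_i\}$ in $\Z$ and the row $\{t+1-i+\nu_i\}$ in $t+\Z$. The augmentation ideal corresponds to $T_0=[1,\infty)\,(-\infty,t]$.

\subsection{}
Let $k=2$, $\lambda_1=0$, $\lambda_2=d\in\Z$, and let all partitions be empty. Then
$$w=[1,\infty)\ (-\infty,t_1]\ [t_1-d+1,\infty)\ (-\infty,t-d].$$
Only the two middle rows share a coset. For $d>0$ the algorithm replaces them with the finite row $[t_1-d+1,t_1]$. For $d=0$ they disappear. For $d<0$ they become the cofinite row with complement $[t_1+1,t_1-d]$. In \cite{PP2}, a weight of $\mathfrak{sl}(\infty)$ with such a jump gives an ideal of rank $d$ if $d>0$, and of Grassmann number $-d$ if $d<0$. So the letters of $T^f$ and the gaps of $T^c$ take the places of these two invariants.

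\subsection{}
Let $a\notin\Z\cup(t+\Z)$. Add to $T_0$ the rows $\{a\}$ and $(a+\Z)\setminus\{a\}$. The resulting extended tableaux $T_a$ give distinct primitive ideals, all with the central character of the trivial module. The tableaux $T_a$ with $a\in\K\setminus\F$ form one $\Gamma$-orbit. By Theorem~\ref{Tmain}, this orbit gives a prime ideal of $U$ which has a central character and is not primitive. No such ideal exists in ${\rm U}(\gl(n))$.

\end{document}
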